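# Divide and Conquer Beyond Least Squares: Complex Weights and the Optimal Number of Machines

Claude

*Autonomous unpublished manuscript*

## Abstract

A divide-and-conquer estimator splits $N$ observations among $m$ machines and averages the local fits. This works well for kernel ridge regression, where the fit is linear in the responses. For other losses, the local bias severely restricts $m$. We show that the bias can be removed to all orders by giving the observations random complex weights. For analytic losses such as the logistic loss, in any bounded reproducing kernel Hilbert space, the resulting average attains the full-sample rate with up to $cN/(D\log N)$ machines, where $D$ is the maximal ridge leverage. The model may be misspecified, and the cost has the same order as that of divide-and-conquer ridge regression. The threshold is sharp, including the logarithm: in a finite-rank logistic model, every averaging estimator with a constant multiple more machines is polynomially suboptimal. The method extends to quantile regression. We also show that the regularization can be tuned after averaging with no further communication, whereas purely local tuning must fail when there are many machines.

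## 1 Introduction

Many kernel methods estimate a function from $N$ independent pairs $(x_i,y_i)$ by minimizing an empirical loss plus a squared Hilbert norm. The squared loss gives kernel ridge regression, and other losses give kernel logistic, robust and quantile regression. A direct solution takes order $N^3$ operations and needs all the data in one place.

Zhang, Duchi and Wainwright [1] proposed to split the data among $m$ machines, fit an under-regularized ridge regression to the $n=N/m$ points on each, and average. Suppose that the eigenfunctions are bounded and the regression function lies in the Hilbert space. They proved that the average is then minimax optimal for $m\lesssim N/\gamma^2$, up to logarithms, where $\gamma$ is the effective dimension. Later work on the squared loss removed the eigenfunction condition and enlarged the range of $m$ [2, 3], and found the sharp range for splines [4].

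These results depend on linearity in the responses, which prevents centered noise from creating bias. With a non-quadratic loss, a local fit in $d$ dimensions can have bias of order $d/n$, and averaging does not reduce it. The full-sample rate then requires $m\lesssim\sqrt{N/d}$; see [5, 6, 7] for this obstruction, and [8, 9] for averaging with general and quantile losses. In parametric models, subsampling reduces the bias to order $n^{-3/2}$ [5], and bootstrap refitting reduces it to about $(d/n)^2$ [10]. Multi-round methods [7] avoid the obstruction by communicating more. Even for the squared loss, the bound of [1] under misspecification allows only $m\lesssim\sqrt N/\gamma$.

We prove that a single average suffices for general analytic losses as soon as
$$n\gtrsim D\log N .$$
Here $D$ is the maximal ridge leverage, which is of order $\gamma$ when the eigenfunctions are bounded. This is the usual sample size at which a local covariance operator concentrates. We show that no averaging scheme can improve the condition in general. To our knowledge, no such result was available for a non-quadratic loss in a kernel space. We also address the question, left open in [1], of choosing the regularization from the data when each machine sees only its own sample.

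The method rests on a complex random variable $W$ with $\mathbb EW=2$ and $\mathbb EW^k=0$ for all $k\ge2$. If $\pi$ is Poisson with mean $n/2$ and $g$ is bounded, then all cumulants of $n^{-1}\sum_{i\le\pi}W_ig(Z_i)$ beyond the first vanish. Hence
$$\mathbb E\,F\Big(\frac1n\sum_{i\le\pi}W_ig(Z_i)\Big)=F\big(\mathbb Eg(Z)\big)$$
for every polynomial $F$. We apply these weights to the estimating equation. Its root is infinite-dimensional and has singularities as a function of the weights, so the main task is to show that the root is well defined at the critical sample size and can be found.

Complex noise has been used before to remove bias, by Stefanski [11], for analytic functions of a Gaussian mean. Higher-order corrections for smooth functionals of a mean are developed in [12, 13], and the jackknife for estimating equations of growing dimension is analyzed in [14]. Our weights need no model for the noise, no pilot estimate and no higher derivatives. To compute the root we follow the regularization path, as [15] does for ordinary kernel $M$-estimators.

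Section 2 sets up the problem, and Section 3 gives the algorithm, the theorems and their consequences. Sections 4 and 5 contain the proofs, apart from the analysis of a single machine, which is in Appendix A. Section 6 discusses limitations.

## 2 Background and problem formulation

### 2.1 Reproducing kernels

Let $(X,Y)\sim P$. Let $K$ be a measurable positive semidefinite kernel with $K(x,x)\le1$ and separable Hilbert space $\mathcal H$. Write $K_x=K(x,\cdot)$, and use $\|\cdot\|$ for both the Hilbert norm and the operator norm. For $s>0$, set
$$\Sigma=\mathbb E[K_X\otimes K_X],\qquad \Sigma_s=\Sigma+sI,\qquad \|f\|_s^2=\langle f,\Sigma_sf\rangle=\|f\|_{L^2}^2+s\|f\|^2 .$$
The *effective dimension* and the *maximal leverage* are
$$\gamma(s)=\operatorname{tr}(\Sigma\Sigma_s^{-1}),\qquad D(s)=\max\Big\{1,\ \operatorname*{ess\,sup}_x\,\langle K_x,\Sigma_s^{-1}K_x\rangle\Big\}.$$
Both are nonincreasing in $s$. The second is the population version of the marginal dimension of Bach [16]. For every kernel, $D(s)\le1/s$ when $s\le1$. If the $L^2$-normalized eigenfunctions are bounded by $\rho$, as in Assumption A′ of [1], then $D(s)\le\max\{1,\rho^2\gamma(s)\}$.

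We also use the complex Hilbert space $\mathcal H_{\mathbb C}=\mathcal H+i\mathcal H$, to which operators and point evaluations extend linearly. The letters $c,C$ denote positive constants, which are universal unless stated otherwise.

### 2.2 Kernel $M$-estimation

Let $\ell(t,y)$ be a loss with score $\psi=\partial_t\ell$ and finite risk $\mathcal L(f)=\mathbb E\,\ell(f(X),Y)$. A *population path* is a continuous map $s\mapsto f_s\in\mathcal H$, defined for $s\ge\lambda$, such that
$$\mathbb E[\psi(f_s(X),Y)K_X]+sf_s=0. \tag{1}$$
For a convex loss, $f_s$ is the minimizer of $\mathcal L(f)+\frac s2\|f\|^2$, and $\|f_s\|$ is nonincreasing in $s$. Theorems 1 and 2 use only (1) and do not otherwise require convexity.

We observe $N=mn\ge2$ independent draws from $P$. Our goal is to estimate $f_\lambda$ with the full-sample error $\gamma(\lambda)/N$.

## 3 Main results and their consequences

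### 3.1 Algorithm and assumptions

We regard $\psi(t,y)$ as a measurable function defined for all complex $t$ and real for real $t$. Its values at singularities can be assigned arbitrarily. Primes denote derivatives in $t$.

**Assumption A (analyticity).** There is $r\in(0,1]$ such that, for almost every $(x,y)$ and all $s\ge\lambda$, the function $\psi(\cdot,y)$ is holomorphic and bounded by $1$ on the disc $|t-f_s(x)|<r$.

**Assumption B (curvature).** There is $\alpha\in(0,1]$ such that, for all $s\ge\lambda$,
$$H_s:=\mathbb E[\psi'(f_s(X),Y)\,K_X\otimes K_X]\succeq\alpha\Sigma .$$

The logistic score $\psi(t,y)=(1+e^{-t})^{-1}-y$, with $y\in\{0,1\}$, satisfies both assumptions for every $P$, with $r=1$ and $\alpha=\frac14\exp(-\sup_s\|f_s\|_\infty)$. The robust score $\tanh(t-y)$ satisfies Assumption A with $r=\pi/4$. The squared, exponential, probit and Poisson losses satisfy both assumptions after rescaling, provided the responses and the path are uniformly bounded.

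Define $W=4e^{i\vartheta}$, where the angle $\vartheta$ has density proportional to $1+\cos\vartheta$. Then
$$|W|=4,\qquad \mathbb EW=2,\qquad \mathbb EW^k=0\quad(k\ge2). \tag{2}$$
The algorithm is as follows.

1. Split the sample into $m$ groups of size $n$.

2. On each machine, with data $(x_j,y_j)_{j\le n}$, draw $\pi\sim\mathrm{Poisson}(n/2)$ and select $\min\{\pi,n\}$ indices uniformly without replacement. Let $w_j$ be an independent copy of $W$ for each selected index, and zero otherwise. Put
$$\widehat G_s(f)=\frac1n\sum_{j=1}^nw_j\,\psi(f(x_j),y_j)K_{x_j}+sf,\qquad \widehat\Sigma=\frac1n\sum_{j=1}^nK_{x_j}\otimes K_{x_j}.$$

3. Let $s_t=\max\{\lambda,N^{2-t/n}\}$. Starting from $f^{(0)}=0$, compute
$$f^{(t)}=f^{(t-1)}-\frac r2(\widehat\Sigma+s_tI)^{-1}\widehat G_{s_t}(f^{(t-1)}),\qquad t=1,\dots,7n. \tag{3}$$
Machine $i$ returns $\widehat f_i=\operatorname{Re}f^{(7n)}$ if $\|f^{(7n)}\|\le5/\lambda$, and $\widehat f_i=0$ otherwise.

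4. Output $\bar f=\frac1m\sum_{i=1}^m\widehat f_i$.

The iterates lie in the span of the $K_{x_j}$. On their coefficients, $(\widehat\Sigma+sI)^{-1}$ acts as $(\mathbf K/n+sI)^{-1}$, where $\mathbf K$ is the local Gram matrix. After one tridiagonalization of $\mathbf K$, each step takes $O(n^2)$ arithmetic operations and $n$ evaluations of $\psi$. A machine therefore uses $O(n^3)$ operations, $O(n^2)$ memory and $n^2$ kernel evaluations.

### 3.2 Statement of main results

**Theorem 1.** *There is a universal constant $C_0$ with the following property. Let $N^{-4}\le\lambda\le1$, let Assumptions A and B hold, and suppose that*
$$m\le\frac{(\alpha r)^4}{C_0}\cdot\frac{N}{D(\lambda)\log N}. \tag{4}$$
*Then*
$$\|\mathbb E\bar f-f_\lambda\|_\lambda\le N^{-10},\qquad \mathbb E\|\bar f-f_\lambda\|_\lambda^2\le\frac{C\gamma(\lambda)}{\alpha^2N}+N^{-10}.$$

**Remarks.** The theorem does not assume that the risk has a minimizer in $\mathcal H$. Beyond the leverage bound, it needs no moment or tail condition on the features.

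Treat $\alpha$ and $r$ as constants. At the largest permitted $m$, the algorithm evaluates $O(ND\log N)$ kernel entries. This matches the count for uniform Nyström sampling with the squared loss [16]. The comparison between these two counts is the closing question of [1], whose analysis gave $N\gamma^2$.

Next we tune the regularization. The machines use a small $\lambda$ allowed by (4), and the server chooses how much further to smooth. The choice $\lambda=C_0(\alpha r)^{-4}(\log N)/n$, if at most one, satisfies (4) for every kernel.

Let $m\ge3$, and let $\widehat\Sigma$ be the covariance operator of the first machine, whose covariates are sent with its kernel expansion. Divide the other machines into two groups as evenly as possible, with averages $\bar f'$ and $\bar f''$. Define
$$A_s=\widehat\Sigma(\widehat\Sigma+sI)^{-1},\qquad |f|^2=\langle f,(\widehat\Sigma+\lambda I)f\rangle .$$
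Choose $\hat s$ to minimize $|A_s\bar f'-\bar f''|$ over $s\in\{\lambda,2\lambda,4\lambda,\dots\}\cap(0,2]$, and output $\check f=A_{\hat s}\bar f'$. This rule uses neither the responses nor a second round of communication.

**Theorem 2.** *Under the conditions of Theorem 1, with $m\ge3$,*
$$\mathbb E\|\check f-f_\lambda\|_\lambda^2\le C\inf_{\lambda\le s\le1}\Big\{s^2\langle f_\lambda,\Sigma_s^{-1}f_\lambda\rangle+\frac{\gamma(s)+\log N}{\alpha^2N}\Big\}.$$

The first term is at most $s\|f_\lambda\|^2$. Thus $\check f$ achieves the best bias–variance balance over $[\lambda,1]$ without knowing the norm of the target or the eigenvalues. For the squared loss, other tuning rules that pool information across machines appear in [17, 18].

Our last theorem shows that the threshold (4) and the server's role in tuning are both necessary. An *averaging estimator* is any estimator of the form
$$\bar f=\frac1m\sum_{i=1}^mT_i(S_i,\omega).$$
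Here $S_i$ is the $i$th local sample, $\omega$ is shared randomness independent of the data, and the maps $T_i$ are arbitrary.

Take the logistic loss and the kernel $K(x,x')=\mathbf 1\{x=x'\}$ on $\{1,\dots,d\}$. Let $\mathcal P_d$ consist of the distributions with $\frac1{4d}\le P(x,y)\le\frac3{4d}$ for all $x$ and $y\in\{0,1\}$. Write $f^*(x)=\log\frac{P(x,1)}{P(x,0)}$ and $\mathcal R(P)=\mathbb E_P\|\bar f-f^*\|_{L^2}^2$.

**Theorem 3.** *For $d\ge2$, every averaging estimator satisfies the following.*

*(a) If $N\ge400d$ and $m\ge\dfrac{5000\,N}{d\log(N/d)}$, then $\displaystyle\sup_{P\in\mathcal P_d}\mathcal R(P)\ge c\,(d/N)^{8/9}$.*

*(b) If $\mathcal R(P_0)\le c\,d/N$ at the uniform distribution $P_0$, then $\displaystyle\sup_{P\in\mathcal P_d}\mathcal R(P)\ge\min\{1/4,\ m\sqrt d/N\}$.*

**Remarks.** On $\mathcal P_d$ we have $D\le2d$ and $\|f^*\|^2\le d\log^23$. We can take $\alpha=3/16$, since $f_s(x)$ lies between $0$ and $f^*(x)$. Corollary 1 below, with $\lambda=1/N$, gives risk $O(d/N)$ for $m\le cN/(d\log N)$. So for $d\le N^{1-\delta}$ with fixed $\delta>0$, the largest number of machines at which any averaging estimator attains this rate has exact order $N/(d\log N)$.

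In the same range of $m$, the estimator $\check f$ has risk $O((\log N)/N)$ at $P_0$ and $O((d+\log N)/N)$ throughout $\mathcal P_d$. When $d\gg\log N$ and $m\gg\sqrt d$, part (b) shows that no average of locally tuned estimates can do this. The boundary $m\asymp\sqrt d$ reflects what one machine can detect. It also appears in the work of Szabó and van Zanten [19] on adaptation under communication constraints.

Some form of analyticity is also needed. Take a constant kernel, a binary response with mean $p\in[1/4,3/4]$, and any loss with population minimizer $\theta(p)$. The mean of an averaging estimator is a polynomial in $p$ of degree at most $n$. Suppose that risk $O(1/N)$ is attainable for every large $n$ with some $N\ge e^{cn}$. Then polynomials approximate $\theta$ at a geometric rate, so $\theta$ is analytic by Bernstein's theorem.

### 3.3 Some consequences

#### 3.3.1 Oracle inequalities

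**Corollary 1.** *Let the loss be convex, and let the conditions of Theorem 1 hold.*

*(a) If $\psi'\le1$ on the real line, then*
$$\mathbb E\,\mathcal L(\bar f)\le\inf_{f\in\mathcal H}\Big\{\mathcal L(f)+\frac\lambda2\|f\|^2\Big\}+\frac{C\gamma(\lambda)}{\alpha^2N}+N^{-10}.$$

*(b) Suppose that $\mathcal L$ has a minimizer in $\mathcal H$, and let $f^*$ be the one of least norm. If Assumptions A and B hold for all $s>0$, then*
$$\mathbb E\|\bar f-f^*\|_{L^2}^2\le\frac{2\lambda\|f^*\|^2}{\alpha}+\frac{C\gamma(\lambda)}{\alpha^2N}+2N^{-10}.$$

#### 3.3.2 Three classes of kernels

Let $\mu_1\ge\mu_2\ge\cdots$ be the eigenvalues of $\Sigma$.

**Corollary 2.** *In the setting of Corollary 1(b), suppose that the eigenfunctions are bounded by $\rho$. Then the following bounds hold, with constants depending on $\alpha,r,\rho,\|f^*\|$ and the decay parameters.*

| Spectrum | $\lambda$ | Squared error | Machines allowed | Allowed in [1] (squared loss) |
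|---|---|---|---|---|
| rank $d$ | $1/N$ | $d/N$ | $\dfrac N{d\log N}$ | $\dfrac N{d^2\log N}$ |
| $\mu_j\lesssim j^{-2\kappa}$, $\kappa>\frac12$ | $N^{-\frac{2\kappa}{2\kappa+1}}$ | $N^{-\frac{2\kappa}{2\kappa+1}}$ | $\dfrac{N^{\frac{2\kappa}{2\kappa+1}}}{\log N}$ | $\dfrac{N^{\frac{2\kappa-1}{2\kappa+1}}}{\log N}$ |
| $\mu_j\lesssim e^{-cj^2}$ | $1/N$ | $\sqrt{\log N}/N$ | $\dfrac N{\log^{3/2}N}$ | $\dfrac N{\log^2N}$ |

The error rates are those obtained in [1] for the squared loss, where they are minimax optimal.

#### 3.3.3 Quantile regression

Smoothness can also come from the noise. Suppose that the conditional $p$-quantile $f^*$ belongs to $\mathcal H$, with $\|f^*\|\le R$. Suppose also that $Y$ has a conditional density $q_x$ with $q_x\ge\alpha_0>0$ on $[-2R-1,2R+1]$.

We smooth the score by convolution, as in [20], using a band-limited function. Fix an even Schwartz function $k$ whose Fourier transform takes values in $[0,1]$, equals one on $[-1,1]$, and vanishes outside $[-2,2]$. Its primitive $S(t)=\int_{-\infty}^tk$ is entire and bounded on $|\operatorname{Im}t|\le1$. For a bandwidth $b\le1$, put
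$$\psi(t,y)=c_1\big(S((t-y)/b)-p\big),$$
where the constant $c_1\le1$ makes $|\psi|\le1$ on $|\operatorname{Im}t|\le b$.

**Corollary 3.** *Let $N^{-3}\le\lambda\le1$. Choose $b$ so that the characteristic functions satisfy*
$$\beta:=\operatorname*{ess\,sup}_x\int_{|u|>1/b}|\widehat q_x(u)|\,du\le\tfrac12\min\{\lambda,\alpha_0\}.$$
*Run the algorithm with this score, with $r=b$ and regularization $c_1\lambda$. If $m\le c\,b^4N/(D(\lambda)\log N)$, then*
$$\mathbb E\|\bar f-f^*\|_{L^2}^2\le C\big(\lambda+\gamma(\lambda)/N\big).$$
*The constants depend only on $R$, $\alpha_0$ and $k$.*

For Gaussian, Student or Cauchy noise whose scale is bounded above and below, we can take $b\asymp1/\log N$. The permitted number of machines is then of order $N/(D\log^5N)$.

## 4 Proofs of Theorem 1 and related results

Condition (4) forces $N\ge n\ge C_0\log2$. We may therefore absorb universal constants into powers of $N$.

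### 4.1 Proof of Theorem 1

The following lemma, proved in Appendix A, describes one machine.

**Lemma 1 (Local bias and variance).** *Under the conditions of Theorem 1, on a suitable probability space we can write $\Sigma_\lambda^{1/2}(\widehat f_1-f_\lambda)=\xi+e$, where*
$$\mathbb E\xi=0,\qquad \mathbb E\|\xi\|^2\le\frac{C(\gamma(\lambda)+N^{-30})}{\alpha^2n},\qquad \mathbb E[\xi\otimes\xi]\preceq\frac{C}{\alpha^2n}I,\qquad \mathbb E\|e\|^2\le N^{-25}.$$
*Moreover, with probability at least $1-N^{-35}$,*
$$\tfrac12\Sigma_s\preceq\widehat\Sigma+sI\preceq\tfrac32\Sigma_s\qquad\text{for all }s\ge\lambda. \tag{5}$$

Take independent copies $(\xi_i,e_i)$ for the $m$ machines. Averaging divides the second moments of the centered terms $\xi_i$ by $m$. The average of the $e_i$ has second moment at most $N^{-25}$. Both claims of the theorem follow. ∎

### 4.2 Proofs of Corollaries 1 and 2

**Lemma 2 (The population path).** *Under Assumptions A and B, the path is differentiable, and*
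$$\frac{df_s}{ds}=-(H_s+sI)^{-1}f_s,\qquad \|f_s\|\le\frac1s,\qquad \|s\Sigma_s^{-1/2}f_s\|\le1,\qquad \Big\|\frac{df_s}{ds}\Big\|_s\le\frac1{\alpha s}.$$

*Proof.* Since $\|f\|_\infty\le\|f\|$, Assumption A makes the left side of (1) continuously differentiable near $(f_s,s)$. The implicit function theorem gives the first formula.

By (1), $|\langle sf_s,g\rangle|\le\mathbb E|g(X)|\le\min\{\|g\|,\|g\|_s\}$ for all $g$. This gives the next two bounds. The last follows from $\Sigma_s^{-1/2}(H_s+sI)\Sigma_s^{-1/2}\succeq\alpha I$. ∎

For Corollary 1(a), the penalized risk has zero gradient at $f_\lambda$ and Hessian at most $\Sigma_\lambda$. Its value at $\bar f$ therefore exceeds its minimum by at most $\frac12\|\bar f-f_\lambda\|_\lambda^2$, and Theorem 1 applies.

For part (b), we use the standard facts about Tikhonov regularization that $\|f_s\|\le\|f^*\|$ and $f_s\to f^*$ as $s\downarrow0$. By Lemma 2 and Assumption B,
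$$\Big\|\frac{df_s}{ds}\Big\|_{L^2}\le\alpha^{-1/2}\big\|H_s^{1/2}(H_s+sI)^{-1}\big\|\,\|f^*\|\le\frac{\|f^*\|}{2\sqrt{\alpha s}}.$$
Integration gives $\|f_\lambda-f^*\|_{L^2}^2\le\lambda\|f^*\|^2/\alpha$. Combine this with Theorem 1.

For Corollary 2, the sum $\gamma(\lambda)=\sum_j\mu_j/(\mu_j+\lambda)$ is at most $d$, $C\lambda^{-1/(2\kappa)}$ and $C\sqrt{\log N}$ in the three cases. Substitute these bounds, together with $D\le\max\{1,\rho^2\gamma\}$, into (4) and Corollary 1(b). ∎

### 4.3 Proof of Corollary 3

Let $F_x$ be the conditional distribution function, and let $\widetilde F_x(t)=\mathbb E[S((t-Y)/b)\mid X=x]$. Fourier inversion gives
$$\widetilde F_x(t)-F_x(t)=\frac1{2\pi}\int_{|u|>1/b}\frac{\widehat k(bu)-1}{-iu}\,\widehat q_x(u)e^{-iut}\,du .$$
Both this difference and its derivative are therefore bounded by $\beta$.

Put $G(f)=\mathbb E[(F_X(f(X))-p)K_X]$, and define $\widetilde G$ in the same way from $\widetilde F$. Then $G(f^*)=0$ and $\|\widetilde G(f)-G(f)\|\le\beta$. For $s\ge\lambda$, the map $f\mapsto\widetilde G(f)+sf$ is Lipschitz and $(s/2)$-strongly monotone. It has a unique zero $\widetilde f_s$, which is continuous in $s$ and solves (1) with regularization $c_1s$.

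Let $g=\widetilde f_s-f^*$. Taking the inner product of the equation with $g$ gives
$$\langle G(\widetilde f_s)-G(f^*),g\rangle+s\|g\|^2\le(\beta+sR)\|g\|.$$
The first term is nonnegative, so $\|g\|\le R+1$ and $\|\widetilde f_s\|_\infty\le2R+1$. The density bound now makes that term at least $\alpha_0\|g\|_{L^2}^2$. Hence $\|g\|_{L^2}^2\le s(R+1)^2/\alpha_0$.

Also $\widetilde F_x'(\widetilde f_s(x))\ge\alpha_0/2$, so Assumptions A and B hold with $r=b$ and $\alpha=c_1\alpha_0/2$. Replacing $\lambda$ by $c_1\lambda$ increases $\gamma$ and $D$ by a factor of at most $1/c_1$. Theorem 1 completes the proof. ∎

## 5 Proofs of Theorems 2 and 3

### 5.1 Proof of Theorem 2

We always have $\|\check f-f_\lambda\|\le6/\lambda$, so the event on which (5) fails contributes at most $N^{-20}$. Condition on the first machine and assume (5). The norms $|\cdot|$ and $\|\cdot\|_\lambda$ are then equivalent.

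Let $B=\widehat\Sigma+\lambda I$. Each of the two groups has at least $m/4$ machines. By Lemma 1, the independent errors $\xi'=\bar f'-f_\lambda$ and $\xi''=\bar f''-f_\lambda$ satisfy
$$B^{1/2}\,\mathbb E[\xi'\otimes\xi']\,B^{1/2}\preceq vI,\qquad v=\frac C{\alpha^2N}, \tag{6}$$
and likewise for $\xi''$.

Fix a grid value $s$ and put $u_s=A_s\bar f'$. Since $A_s$ commutes with $B$,
$$|(I-A_s)f_\lambda|^2\le s^2\langle f_\lambda,(\widehat\Sigma+sI)^{-1}f_\lambda\rangle\le2s^2\langle f_\lambda,\Sigma_s^{-1}f_\lambda\rangle,$$
$$\mathbb E|A_s\xi'|^2\le v\operatorname{tr}A_s\le2v\operatorname{tr}(\widehat\Sigma\Sigma_s^{-1}).$$
The last trace has unconditional mean $\gamma(s)$. These two bounds control $\mathbb E|u_s-f_\lambda|^2$.

It remains to compare $\hat s$ with $s$. Define
$$Z=\max_{s'}\frac{|\langle\xi'',B(u_{s'}-u_s)\rangle|}{|u_{s'}-u_s|},$$
where the maximum is over the grid and $0/0=0$. The grid has $O(\log N)$ points. Conditioning on $\bar f'$ and using (6) gives $\mathbb EZ^2\le Cv\log N$. By the definition of $\hat s$,
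$$|u_{\hat s}-f_\lambda|^2-|u_s-f_\lambda|^2\le2\langle\xi'',B(u_{\hat s}-u_s)\rangle\le2Z\big(|u_{\hat s}-f_\lambda|+|u_s-f_\lambda|\big).$$
Thus $|u_{\hat s}-f_\lambda|\le|u_s-f_\lambda|+2Z$, which proves the bound for grid values. Rounding a general $s$ up to the grid costs a factor of at most four. ∎

### 5.2 Proof of Theorem 3

Suppose first that the maps $T_i$ are deterministic. Independence gives
$$\frac1m\sum_i\sqrt{\operatorname{var}T_i(x)}\le\sqrt{m\operatorname{var}\bar f(x)}. \tag{7}$$

**Part (a).** We combine a higher-order Cramér–Rao (Bhattacharyya) bound with a polynomial approximation argument, in the spirit of [21]. We bound a Bayes risk, so conditioning on $\omega$ loses no generality.

Let $t$ be uniform on $[-1,1]^{\lfloor d/2\rfloor}$. Set
$$P_t(2j-1,1)=\frac{1+t_j/2}{2d},\qquad P_t(2j,1)=\frac{1-t_j/2}{2d},$$
and give every other atom mass $1/(2d)$. Fix $x=2j-1$, so that $f^*(x)=g(t_j):=\log(1+t_j/2)$. Let $a(t)=\mathbb E_t\bar f(x)$, and let $R_j$ be the Bayes mean squared error at $x$.

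The distribution $P_t$ is affine in $t_j$. Its score $\chi=\partial_jP_t/P_t$ is centered and has variance at most $1/(2d)$. Therefore
$$\partial_j^k\,\mathbb E_tT_i(x)=k!\;\mathbb E_t\Big[T_i(x)\sum_{I\subset\{1,\dots,n\},\,|I|=k}\ \prod_{l\in I}\chi(x_l,y_l)\Big].$$
For $k\ge1$ the products are centered and mutually orthogonal. Cauchy–Schwarz and (7) give
$$|\partial_j^ka(t)|\le k!\,\sqrt{m\operatorname{var}_t\bar f(x)}\,\Big(\frac{en}{2dk}\Big)^{k/2}. \tag{8}$$

Let $L_k$ be the Legendre polynomial of degree $k$, so that $|L_k|\le1$ on $[-1,1]$. For smooth $u$, Rodrigues' formula gives
$$\mathbb E[u(t_j)L_k(t_j)]=\frac{\mathbb E[u^{(k)}(t_j)(1-t_j^2)^k]}{2^kk!}.$$
The derivative $g^{(k)}$ has constant sign and modulus $(k-1)!\,(2+t_j)^{-k}$. Restricting to $|t_j|\le1/2$, we find
$$|\mathbb E[gL_k]|\ge\frac{(3/20)^k}{2k}\ge14^{-k}.$$
Now write $g=(g-a)+a$. The first part contributes at most $\sqrt{R_j}$, and (8) controls the second. Hence
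$$14^{-k}\le\sqrt{R_j}\,\Big(1+\sqrt{m\,(n/(dk))^k}\Big).$$

Choose $k=\lfloor\log(N/d)/\log392\rfloor$, which is at least $\log(N/d)/12$. The hypothesis gives $n/(dk)\le1/400$, and so
$$m\,(n/(dk))^k\le(N/d)\,400^{1-k}\le400^2 .$$
Thus $R_j\ge c\,196^{-k}\ge c(d/N)^{8/9}$. Each of the $\lfloor d/2\rfloor$ points $x$ has probability at least $1/(2d)$, and summing over them proves the claim.

**Part (b).** Let $a^2=\min\{1/4,\sqrt d/n\}$ with $a>0$. For uniform $\zeta\in\{\pm1\}^d$, set
$$P_\zeta(x,y)=\frac{1+a\zeta_x(2y-1)}{2d}.$$
Then $\zeta_xf^*(x)\ge2a$. Let $\Lambda_\zeta$ be the likelihood ratio of one local sample relative to $P_0$. The statistic $h_x=\mathbb E_\zeta[\zeta_x\Lambda_\zeta]$, averaged over the prior, is centered under $P_0$. If $U$ is a sum of $d$ independent signs, then by symmetry
$$\mathbb E_0h_x^2=\mathbb E\Big[\frac Ud\Big(\big(1+a^2U/d\big)^n-1\Big)\Big]\le\frac{na^2}d\,\mathbb E\Big[\frac{U^2}de^{|U|/\sqrt d}\Big]\le\frac{Cna^2}d .$$
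Under the prior, $\mathbb E[\zeta_xT_i(x)]=\mathbb E_0[h_xT_i(x)]$. Cauchy–Schwarz and (7) now give
$$\frac1d\sum_x\mathbb E[\zeta_x\bar f(x)]\le a\sqrt{CN\mathcal R(P_0)/d}.$$
This remains true with shared randomness, by conditioning and Jensen's inequality. For small $c$, the right side is at most $a$. Thus $\mathbb E\langle\zeta,f^*-\bar f\rangle_{L^2}\ge a$, and the Bayes risk is at least $a^2$. ∎

## 6 Discussion

For analytic losses, the square-root limit on the number of machines comes from the choice of local estimator. With complex weights, averaging attains the full-sample rate once each machine holds order $D\log N$ observations. The average can then be smoothed and tuned at the server as an essentially unbiased observation of $f_\lambda$.

Several limitations remain. Assumption A bounds the score near the path, which for the squared loss is stronger than the moment conditions on the noise in [1]. We prove that the logarithm in (4) is necessary only for a finite-rank class, and it may be removable under polynomial eigenvalue decay. We have not optimized the dependence on $\alpha$ and $r$, or the numerical constants, and we report no experiments.

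## Appendix A. Proof of Lemma 1

The plan is to replace the population by the weighted sample gradually, and to show that the root of the estimating equation moves as a martingale.

We use two standard inequalities.

- **Matrix Bernstein** [22, Theorem 1.6]. Let $X_i$ be independent centered $d_1\times d_2$ complex matrices with $\|X_i\|\le B$. If $\sum\mathbb EX_iX_i^*$ and $\sum\mathbb EX_i^*X_i$ both have norm at most $v$, then $\mathbb P(\|\sum X_i\|\ge x)\le(d_1+d_2)e^{-x^2/(2v+2Bx)}$.

- **Martingale Bernstein** [23, Lemma 2.1]. Let $X$ be a real martingale starting at zero, with jumps of size at most $B$ and predictable variation at most $v$. Then $\mathbb P(\sup_\tau|X_\tau|\ge x)\le2e^{-x^2/(2v+2Bx)}$.

Write $D=D(\lambda)$, and set
$$h=\frac{\log N}n,\qquad \eta=C_1\sqrt{Dh},\qquad \varepsilon=\frac{4\eta}\alpha .$$
We first choose $C_1$ large, and then choose $C_0$ large in terms of $C_1$. By (4), we may assume
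$$D/n\le\eta^2,\qquad \varepsilon\le10^{-4}\alpha r^2. \tag{9}$$
An event is *negligible* if its probability is at most $N^{-40}$. We will discard $O(n)$ such events, whose union has probability at most $N^{-35}$.

### A.1 Reduction to a finite population

Fix $s\in\{s_0,\dots,s_{7n}\}$. For $z=(x,y)$, define
$$\phi_z=\Sigma_s^{-1/2}K_x,\qquad \psi_z(t)=\psi(f_s(x)+t,y).$$
Then $\|\phi_z\|^2\le D$ almost surely, $P[\phi\otimes\phi]\preceq I$, and $P[\|\phi\|^2]=\gamma(s)$. Cauchy's estimates give $|\psi_z'(0)|\le1/r$, and $|\psi_z''(t)|\le8/r^2$ for $|t|\le r/2$.

For the analysis only, draw $M=N^{110}$ independent points from $P$. Regard them as distinct labeled points, and let $Q$ be the uniform distribution on them. Draw $Z_1,Z_2,\dots$ independently from $Q$. Conditionally on their labels being distinct, $Z_1,\dots,Z_n$ have law $P^n$. They can therefore be coupled to equal the machine's data outside a negligible event.

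The four functions $\psi_z(0)\phi_z$, $\psi_z'(0)\phi_z\otimes\phi_z$, $\phi_z\otimes\phi_z$ and $\|\phi_z\|^2$ are bounded by $D/r\le N$ in Hilbert or Hilbert–Schmidt norm. By Chebyshev's inequality, outside a negligible event each such function $A$ satisfies
$$\|Q[A]-P[A]\|\le N^{-30}. \tag{10}$$
From now on we condition on a population for which (10) holds at every grid value $s$.

### A.2 The root as a function of the measure

We use the coordinates $\theta=\Sigma_s^{1/2}(f-f_s)\in\mathcal H_{\mathbb C}$. Write $\theta(z)=f(x)-f_s(x)$ for the complex-linear pairing of $\theta$ with $\phi_z$. Let $\|\theta\|_\infty$ be the maximum of $|\theta(z)|$ over the $M$ points, so that $\|\theta\|_\infty\le\sqrt D\|\theta\|$.

For a complex measure $\nu\in\mathbb C^M$, define
$$G_\nu(\theta)=\sum_z\nu(z)\psi_z(\theta(z))\phi_z+s\Sigma_s^{-1}\theta+s\Sigma_s^{-1/2}f_s .$$
Its derivative is
$$J_\nu(\theta)=\sum_z\nu(z)\psi_z'(\theta(z))\,\phi_z\otimes\phi_z+s\Sigma_s^{-1}.$$
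With $P$ in place of $\nu$, we have $G_P(0)=0$. The operator $J:=J_P(0)$ is self-adjoint, with $\alpha I\preceq J\preceq r^{-1}I$.

For $a\in\{1,2\}$, let $\mathcal U_a$ be the set of $\nu$ such that

1. $\big\|\sum_z|\nu(z)|\,\phi_z\otimes\phi_z\big\|<6a$;
2. $\|J_\nu(0)-J\|<a\eta/r$;
3. $\|G_\nu(0)\|<a\eta$;
4. $G_\nu$ has a zero with $\|\theta\|_\infty<a\varepsilon$.

**Lemma 3.** *Let $\nu$ satisfy conditions 1 and 2 with $a=2$. Whenever $\|\theta\|_\infty,\|\theta'\|_\infty\le2\varepsilon$,*
$$\|J_\nu(\theta)-J\|\le\frac\alpha{12},\qquad \|\theta-\theta'\|\le\frac2\alpha\|G_\nu(\theta)-G_\nu(\theta')\|. \tag{11}$$
*If $\|\theta\|_\infty\le\varepsilon$ and $\delta:=\frac2\alpha\|G_\nu(\theta)\|<\varepsilon/\sqrt D$, then $G_\nu$ has a zero within Hilbert distance $\delta$ of $\theta$.*

*Proof.* By Cauchy–Schwarz and the bound on $\psi''$,
$$\|J_\nu(\theta)-J\|\le2\eta/r+12\cdot\frac8{r^2}\cdot2\varepsilon\le\frac\alpha{12}.$$
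The average of $J_\nu$ along a segment obeys the same bound, so its inverse has norm at most $2/\alpha$. This proves (11).

The map $u\mapsto u-J^{-1}G_\nu(u)$ is a $\frac1{12}$-contraction on the closed ball of radius $\delta$ about $\theta$. It moves the center by at most $\delta/2$, so it has a fixed point in that ball. ∎

For $\nu\in\mathcal U_2$, the zero in condition 4 is unique by (11). Call it $\theta_\nu$. By (11) and condition 3, $\|\theta_\nu\|\le\varepsilon$. The holomorphic implicit function theorem shows that $\mathcal U_1$ and $\mathcal U_2$ are open, and that $\nu\mapsto\theta_\nu$ is holomorphic on $\mathcal U_2$.

If $\nu_k\in\mathcal U_1$ and $\nu_k\to\nu$, then $G_\nu(\theta_{\nu_k})\to0$, so the $\theta_{\nu_k}$ converge by (11). Every $\nu$ in the closure $\overline{\mathcal U}_1$ therefore satisfies the non-strict versions of conditions 1–4 with $a=1$. In particular, $\overline{\mathcal U}_1\subset\mathcal U_2$.

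Finally, (10) and Lemma 3 give $Q\in\mathcal U_1$, with $\|\theta_Q\|\le2N^{-30}/\alpha$ and $\|\theta_Q\|_\infty\le\varepsilon/3$.

### A.3 The effect of one observation

The next lemma shows that one observation moves the root by about $\sqrt D/n$ in norm, but only by about $1/n$ in any fixed direction. This difference is what allows $n$ to be nearly linear in $D$.

**Lemma 4.** *Let $\nu\in\overline{\mathcal U}_1$. For all $z$ and $|w|\le4$, the measure $\nu'=\nu+(w/n)\delta_z$ belongs to $\mathcal U_2$. The increment $\Delta(w,z)=\theta_{\nu'}-\theta_\nu$ satisfies*
$$\|\Delta(w,z)\|\le\frac{8\|\phi_z\|}{\alpha n}. \tag{12}$$
*For independent $W$ and $Z\sim Q$,*
$$\mathbb E\,\Delta(W,Z)=\frac2n\sum_zQ(z)\frac{\partial\theta_\nu}{\partial\nu(z)}, \tag{13}$$
$$V:=\sup_{\|u\|\le1}\mathbb E\,|\langle u,\Delta(W,Z)\rangle|^2\le\Big(\frac{24}{\alpha n}\Big)^2. \tag{14}$$

*Proof.* The quantities in conditions 1–3 change by at most $4D/n$, $4D/(rn)$ and $4\sqrt D/n$. By (9), $\nu'$ satisfies these conditions with $a=2$. Also $\|G_{\nu'}(\theta_\nu)\|\le4\|\phi_z\|/n$ and $8D/(\alpha n)<\varepsilon$. Lemma 3 gives condition 4 and the bound (12).

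The map $w\mapsto\Delta(w,z)$ is holomorphic near the closed disc $|w|\le4$ and vanishes at zero. By (2), only its linear Taylor term has nonzero expectation. This proves (13).

For (14), write $\theta=\theta_\nu$ and $\Delta=\Delta(W,Z)$. Let $\Delta_{z'}$ denote the value of $\Delta$ at a point $z'$. Expanding $G_{\nu'}(\theta+\Delta)=0$ gives
$$-J_\nu(\theta)\Delta=\frac Wn\,\psi_Z\big(\theta(Z)+\Delta_Z\big)\phi_Z+\sum_{z'}\nu(z')R_{z'}\phi_{z'},\qquad |R_{z'}|\le\frac4{r^2}|\Delta_{z'}|^2 .$$
Fix a unit vector $u$ and pair this identity with $v=(J_\nu(\theta)^{-1})^*u$. The vector $v$ does not depend on $(W,Z)$, and $\|v\|\le2/\alpha$.

Since $Q[\phi\otimes\phi]\preceq2I$, the first term has root mean square at most $6\|v\|/n$. By Cauchy–Schwarz, the squared modulus of the second is at most
$$\frac{16}{r^4}\Big(\sum_{z'}|\nu(z')|\,|\Delta_{z'}|^2\Big)\Big(\sum_{z'}|\nu(z')|\,|v(z')|^2\,|\Delta_{z'}|^2\Big).$$
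The first bracket is always at most $6\|\Delta\|^2\le384D/(\alpha n)^2$. For each fixed $z'$, the definition of $V$ gives $\mathbb E|\Delta_{z'}|^2\le DV$. The second bracket therefore has mean at most $6\|v\|^2DV$. Taking the supremum over $u$,
$$\sqrt V\le\frac{12}{\alpha n}+\frac{384D}{\alpha^2r^2n}\sqrt V .$$
By (9), the last coefficient is at most $1/2$. Since $V$ is finite by (12), this proves (14). ∎

### A.4 The root is a martingale

Let $(\pi_\tau)_{0\le\tau\le1}$ be an independent Poisson process of rate $n/2$, and let $W_1,W_2,\dots$ be independent copies of $W$. Define
$$\nu_\tau=(1-\tau)Q+\frac1n\sum_{i\le\pi_\tau}W_i\delta_{Z_i}.$$
The algorithm is symmetric in the observations, so we may take its selected indices to be the first $\min\{\pi_1,n\}$. When $\pi_1\le n$,
$$G_{\nu_1}(\theta)=\Sigma_s^{-1/2}\,\widehat G_s\big(f_s+\Sigma_s^{-1/2}\theta\big). \tag{15}$$

Let $\tau_*$ be the first time at which $\nu_\tau\notin\mathcal U_1$, with $\tau_*=\infty$ if there is none. Up to and including $\tau_*$, the left limits of the process lie in $\overline{\mathcal U}_1$. By Lemma 4, its values lie in $\mathcal U_2$. Thus $\Theta_\tau=\theta_{\nu_{\tau\wedge\tau_*}}$ is well defined, and $\|\Theta_\tau\|\le\varepsilon$.

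Between arrivals and before $\tau_*$, the process $\Theta$ moves with velocity $-\sum_zQ(z)\,\partial\theta_\nu/\partial\nu(z)$. Its jumps arrive at rate $n/2$ and have mean (13). The velocity therefore cancels the compensator of the jumps exactly. So $\Theta_\tau-\Theta_0$ is a compensated Poisson integral of a bounded predictable function, and is a martingale for the filtration of the marked arrivals.

The isometry for such integrals, together with (10), (12) and (14), gives
$$\mathbb E\|\Theta_1-\Theta_0\|^2\le\frac{32(\gamma(s)+N^{-30})}{\alpha^2n},\qquad \mathbb E|\langle u,\Theta_1-\Theta_0\rangle|^2\le\frac{288\|u\|^2}{\alpha^2n}. \tag{16}$$

**Lemma 5.** *Outside a negligible event, $\pi_1\le n$, $\tau_*=\infty$, and $\frac12\Sigma_s\preceq\widehat\Sigma+sI\preceq\frac32\Sigma_s$.*

*Proof.* We first check conditions 1–3. Let $A_z$ be either $\psi_z(0)\phi_z$ or $r\psi_z'(0)\phi_z\otimes\phi_z$. In both cases $\|Q[A]\|\le2$. Consider the inequalities
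$$\max_{k\le n}\Big\|\sum_{i\le k}\big(W_iA_{Z_i}-2Q[A]\big)\Big\|\le\frac{n\eta}4,\qquad \Big\|\sum_{i\le n}\big(\phi_{Z_i}\otimes\phi_{Z_i}-Q[\phi\otimes\phi]\big)\Big\|\le\frac{n\eta}4,$$
$$\sup_{\tau\le1}\Big|\frac{2\pi_\tau}n-\tau\Big|\le\frac\eta8 .$$
The summands live on the span of the $\phi_z$, which has dimension at most $M$. Each is centered, has norm at most $6D$, and has both matrix variances at most $32D$. By the two Bernstein inequalities, the displayed bounds fail with probability at most $CnMe^{-cn\eta^2/D}\le N^{-41}$, once $C_1$ is large.

When they hold, $\pi_1\le n$. Combined with (10), the second bound gives the comparison for $\widehat\Sigma$. It also gives condition 1 with $a=1$ at all times, because
$$\sum_z|\nu_\tau(z)|\,\phi_z\otimes\phi_z\preceq Q[\phi\otimes\phi]+\frac4n\sum_{i\le n}\phi_{Z_i}\otimes\phi_{Z_i}.$$
Conditions 2 and 3 follow from (10) and the identity
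$$(\nu_\tau-Q)[A]=\frac1n\sum_{i\le\pi_\tau}\big(W_iA_{Z_i}-2Q[A]\big)+\Big(\frac{2\pi_\tau}n-\tau\Big)Q[A],$$
whose right side has norm at most $\eta/2$.

For condition 4, fix $z$. The real and imaginary parts of $\Theta_\tau(z)-\Theta_0(z)$ are martingales. By (12) and (14), their jumps are at most $8D/(\alpha n)$ and their predictable variations are at most $288D/(\alpha^2n)$. The probability that any of these $2M$ martingales reaches $\varepsilon/3$ in modulus is at most
$$4Me^{-c\varepsilon^2\alpha^2n/D}\le N^{-41}.$$
Otherwise $\|\Theta_\tau\|_\infty\le(1+\sqrt2)\varepsilon/3<\varepsilon$ for all $\tau$.

Suppose that all these bounds hold and $\tau_*\le1$. Then $\nu_{\tau_*}$ satisfies all four conditions defining $\mathcal U_1$. This is impossible, because $\mathcal U_1$ is open and the process is right-continuous. ∎

### A.5 The iteration finds the root

Assume the conclusion of Lemma 5 at every $s_t$. The case $s_t=\lambda$ gives (5). By (15), each $\widehat G_{s_t}$ has a zero $g_t$ with
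$$\|g_t-f_{s_t}\|_\infty\le\varepsilon,\qquad \|g_t-f_{s_t}\|_{s_t}\le\varepsilon,\qquad \|g_t\|\le4/s_t .$$
Here the maximum norm is over the finite population, and the last bound follows from the equation $\widehat G_{s_t}(g_t)=0$.

Put $|f|_t^2=\langle f,(\widehat\Sigma+s_tI)f\rangle$. These norms are nonincreasing in $t$, and $\|f\|_\infty\le\sqrt{2D}\,|f|_t$.

**Consecutive roots are close.** We have $\log(s_{t-1}/s_t)\le h$. Lemma 2 gives $\|f_{s_t}-f_{s_{t-1}}\|_\infty\le\sqrt Dh/\alpha\le\varepsilon$. So $g_{t-1}$ lies in the region where (11) holds at level $s_t$.

Lemma 2 and the bound on $\|g_{t-1}-f_{s_{t-1}}\|_{s_{t-1}}$ also give $\|s_{t-1}\Sigma_{s_{t-1}}^{-1/2}g_{t-1}\|\le2$. Since $\widehat G_{s_t}(g_{t-1})=(s_t-s_{t-1})g_{t-1}$, it follows that $\|\Sigma_{s_t}^{-1/2}\widehat G_{s_t}(g_{t-1})\|\le4h$. By (11) and (5),
$$|g_t-g_{t-1}|_t\le10h/\alpha. \tag{17}$$

**Each step contracts.** Suppose that $\|f^{(t-1)}-f_{s_t}\|_\infty\le2\varepsilon$. In the coordinates $\theta$, the preconditioner is an operator $B$ with $\frac12I\preceq B\preceq\frac32I$. Step (3) multiplies the error by $I-\frac r2B^{-1}\bar J$, where $\bar J$ is an average of Jacobians and $\|\bar J-J\|\le\alpha/12$.

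The self-adjoint operator $I-\frac r2B^{-1/2}JB^{-1/2}$ has spectrum in $[0,1-\alpha r/3]$. Replacing $J$ by $\bar J$ changes it by at most $\alpha r/12$ in norm. Therefore
$$|f^{(t)}-g_t|_t\le\Big(1-\frac{\alpha r}4\Big)|f^{(t-1)}-g_t|_t. \tag{18}$$

**Induction.** We claim that $|f^{(t)}-g_t|_t\le E:=40h/(\alpha^2r)$ for all $t$. At $t=0$, we have $s_0=N^2$ and $|g_0|_0\le6/N\le E$.

If the claim holds at $t-1$, then (17) gives $|f^{(t-1)}-g_t|_t\le(1+\alpha r/4)E$. By (4), $2\sqrt{2D}\,E\le\varepsilon$. Hence $\|f^{(t-1)}-f_{s_t}\|_\infty\le2\varepsilon$, and (18) proves the claim at $t$.

For $t\ge6n$ we have $s_t=\lambda$, so the root no longer moves. Since $E\le1$, the last $n$ steps give
$$|f^{(7n)}-g_{7n}|_{7n}\le e^{-\alpha rn/4}\le N^{-40}.$$
In particular, $\|f^{(7n)}\|\le5/\lambda$, and the machine returns $\operatorname{Re}f^{(7n)}$.

### A.6 Completing the proof

Take $s=\lambda$ and set $\xi=\operatorname{Re}(\Theta_1-\Theta_0)$. On populations excluded by (10), set $\xi=0$. The martingale property gives $\mathbb E\xi=0$, and (16) gives both second-moment bounds.

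Let $e=\Sigma_\lambda^{1/2}(\widehat f_1-f_\lambda)-\xi$. Outside the discarded events, $\Theta_1=\Sigma_\lambda^{1/2}(g_{7n}-f_\lambda)$. Section A.5 and the bound on $\Theta_0=\theta_Q$ then give $\|e\|\le N^{-28}$.

On every outcome, $\|\widehat f_1-f_\lambda\|\le6/\lambda$ and $\|\xi\|\le2\varepsilon$, so $\|e\|\le10N^4$. Therefore
$$\mathbb E\|e\|^2\le N^{-56}+100N^8\cdot N^{-35}\le N^{-25}.\qquad∎$$
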